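\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[in]{fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}

\newcommand{\kk}{\Bbbk}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\barC}{\overline{\mathcal{C}}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\PL}{\mathit{PreLie}}
\newcommand{\Br}{\mathit{Br}}
\newcommand{\Lie}{\mathit{Lie}}
\newcommand{\Ass}{\mathit{Ass}}
\newcommand{\Com}{\mathit{Com}}
\newcommand{\uAss}{\mathit{uAss}}
\newcommand{\uCom}{\mathit{uCom}}
\newcommand{\Alg}{\mathbf{Alg}}
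\newcommand{\Coalg}{\mathrm{Coalg}}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\coEnd}{coEnd}
\DeclareMathOperator{\BarA}{Bar}
\DeclareMathOperator{\Cobar}{Cobar}
\DeclareMathOperator{\add}{add}

\begin{document}

\title{Enriched brace operads and additivity theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calaque and Willwacher attached to each Hopf cooperad $\calC$ a brace operad $\Br_\calC$, obtained by twisting the $\calC$-enriched pre-Lie operad. We determine the homotopy type of this operad. For every connected conilpotent $\calC$, we prove that $\Br_\calC$-algebras are equivalent to associative algebras in the $\infty$-category of algebras over the cobar construction of $\calC$, which answers a question of Safronov. If $\calC$ is a rational model of a reduced operad in spaces $\calP$, we prove that $\Br_\calC$ is Koszul dual to the derived Boardman--Vogt tensor product $E_1\otimes\calP$. As applications, we answer a question of Dotsenko and Foissy on the twisted enriched pre-Lie operad, and prove a Deligne conjecture for all these cooperads: the deformation complex of an algebra is the universal $\Br_\calC$-algebra acting on it.
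\end{abstract}

\keywords{operad, brace algebra, operadic twisting, Koszul duality, Boardman--Vogt tensor product, Deligne conjecture}

\maketitle

\section{Introduction}

Hochschild cochains of an associative algebra carry an action of the differential graded brace operad, and the usual form of the Deligne conjecture says that this operad is a chain model of the little disks operad $E_2$. By the additivity theorem of Dunn and Lurie \cite{Dunn,HA}, the operad $E_2$ is the Boardman--Vogt tensor product $E_1\otimes E_1$. Up to homotopy, brace algebras are therefore associative algebras in associative algebras. Building on work of Tamarkin \cite{Tam}, Calaque and Willwacher \cite{CW} found that braces exist in much greater generality. They associated to a Hopf cooperad $\calC$ an operad $\PL_\calC$ of $\calC$-enriched rooted trees. Its twisting $\Tw(\PL_\calC)$, and a smaller suboperad $\Br_\calC$, act on the deformation complex of every algebra over the cobar construction $\calO$ of $\calC$.

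The homotopy type of these operads is known for the cooperads dual to the commutative operad \cite{DK,Wil}, to the associative operad (see \cite{DW}), and to the shifted Poisson operads \cite{CW}. Dotsenko and Foissy, who established freeness theorems for the untwisted operads $\PL_\calC$, asked what twisting does in general, and in particular when $H_0(\Tw(\PL_\calC))\cong\Lie$ \cite[Sec.~4.4]{DF}; the latter question also appears in \cite{DK}. Calaque and Willwacher suggested thinking of the brace construction as a product of $\calO$ with $E_1$. To make sense of this, Safronov \cite{Saf} constructed, under a technical hypothesis that he called admissibility, a functor of $\infty$-categories
\[
\add\colon\Alg_{\Br_\calC}\longrightarrow\Alg(\Alg_\calO)
\]
from $\Br_\calC$-algebras to associative algebras in $\calO$-algebras. He proved that it is an equivalence in the Lie and Poisson cases, the latter being the Poisson additivity theorem found independently by Rozenblyum, and left the general case open. Farr has recently returned to this circle of questions in connection with derived centres \cite[Sec.~5.4]{Farr1}, \cite{Farr2}.

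In this paper we treat the general case. We first compute the homology. For every connected Hopf cooperad, $\Br_\calC$ is quasi-isomorphic to a free right $\Lie$-module $\calM_\calC\circ\Lie$, where $\calM_\calC$ is the cobar construction of the symmetric coalgebra regarded as a $\calC$-coalgebra (Theorem~\ref{th:homology}). We then prove our two main results. The first says that every connected conilpotent Hopf cooperad is admissible, and that the functor $\add$ is always an equivalence (Theorem~\ref{th:add}). The second shows that an actual Boardman--Vogt product is present, on the Koszul dual side. If $\calC$ is a rational model of a reduced operad in spaces $\calP$, then the Koszul dual of $\Br_\calC$ is the operad of chains on $E_1\otimes\calP$ (Theorem~\ref{th:BV}). For $\calP=E_n$, this agrees with what one gets by combining \cite{CW} with formality, Dunn additivity and the Koszul self-duality of the little disks operads \cite{FresseEn}; none of those results is used here.

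All three theorems rest on one observation about trees. The bar construction of the $\calO$-algebra $\Br_\calC$ has an associative product, and removing the root of a tree shows that the resulting algebra is quasi-isomorphic to the free associative algebra. Among the applications are an answer to the question of Dotsenko and Foissy, the identification of the deformation complex, together with its braces, with the derived centre (Theorem~\ref{th:centre}), and a description of the generators of the minimal model of $\Br_\calC$ through the Cauchy monoid $\calC^\bullet$ studied in~\cite{DF}.

We work over a field $\kk$ of characteristic zero, with homologically graded complexes; the symbol $s$ denotes suspension, and $\pm$ denotes a Koszul sign. Our references are \cite{LV} for operads and \cite{HA} for $\infty$-categories. Species take values in complexes, and a complex is regarded as a species concentrated in arity zero. Accordingly, we write $\otimes$ for the Cauchy product. The singleton species is $\XX$, the tensor algebra of $V$ is $T(V)$, and the subscript $+$ denotes the part of positive arity.

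A \emph{Hopf cooperad} is a cooperad $\calC$ in unital differential graded associative algebras, not necessarily commutative. It is always assumed \emph{connected}, that is $\calC(0)=\kk$. The unit of $\calC(n)$ is denoted $1_n$. The cooperad $\calC_+$ is coaugmented by $1_1$; we write $\barC$ for the kernel of its counit and $\calO$ for its cobar construction, the operad freely generated by $s^{-1}\barC$. We call $\calC$ \emph{conilpotent} if $\calC_+$ is, and \emph{reduced} if $\calC(1)=\kk$. Reduced Hopf cooperads, which are the ones considered in \cite{CW}, are conilpotent. Curved cooperads, which Safronov uses to handle unital algebras, are not considered.

\section{The twisted enriched operad \texorpdfstring{$\PL$}{PreLie} and its homology}

A \emph{$\calC$-coalgebra} is a species $Y$ with maps $\Delta_n\colon Y\to(\calC(n)\otimes Y^{\otimes n})^{S_n}$, $n\ge0$, compatible with the cooperad structure; we write $\varepsilon=\Delta_0$. The tensor product of two coalgebras is a coalgebra: one applies $\Delta_n$ to both factors and multiplies the two elements of $\calC(n)$. The monoidal unit is $\kk$. All our coalgebras are coaugmented, $Y=\kk\oplus\overline Y$, and for each $y$ the image of $\Delta_n(y)$ in $\calC(n)\otimes\overline Y{}^{\otimes n}$ is required to vanish for large $n$. The functor $Y\mapsto\overline Y$ identifies them with coalgebras over the comonad $\calC_+\circ-$, cf.\ \cite[Lemma~1.14]{Saf}. An element $y$ is \emph{primitive} if for all $n$ the element $\Delta_n(y)$ is equal to
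\[
\Delta_n^{\mathrm{prim}}(y)=\sum_{i=1}^n 1_n\otimes 1^{\otimes(i-1)}\otimes y\otimes 1^{\otimes(n-i)} .
\]

The cofree coalgebra on $V$ is $\calC(V)=\calC\circ V=\kk\oplus V\oplus\barC(V)$. We denote the projections on these three summands by $\varepsilon$, $\pr$ and $\rho$. Morphisms to $\calC(V)$, and coderivations along them, are determined by their composites with $\pr$. We write $\Omega Y=\calO(\overline Y)$ and $BA=\calC(A)$, with their usual differentials, for the adjoint cobar and bar functors between $\calC$-coalgebras and $\calO$-algebras.

The operad $\PL_\calC$ \cite{CW,DF} is spanned by labelled rooted trees in which each vertex is decorated by an element of $\calC$ indexed by its incoming edges. To insert a tree $S$ in a vertex decorated by $c'$, one sums over all ways of reattaching the incoming edges of that vertex to vertices of $S$. In each term, one decomposes $c'$ along the tree $S$ with these extra edges as leaves, which gives an element $c'_j$ for each vertex $j$ of $S$. The decoration $c_j$ of $j$ is then replaced by $\widetilde{c_j}c'_j$. Here $c\mapsto\widetilde c$ is the map $\calC(I)\to\calC(I\sqcup J)$ given by the decompositions involving $\calC(0)$. (The other order of the two factors corresponds to the Hopf cooperad with the opposite product.)

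Let $A$ be a $\PL_\calC$-algebra. For $a\in A$ and $u=(c;a_1,\ldots,a_n)\in\calC(A)$, we write $a\{u\}$ for the value of the corolla with root decoration $c$, with $a$ at the root and the $a_i$ at the other vertices. Thus $a\{1\}=a$, and $[a,b]=a\{b\}-(-1)^{|a||b|}b\{a\}$ is a Lie bracket on $A$. We define a morphism of coalgebras $*\colon\calC(A)\otimes\calC(A)\to\calC(A)$ by
\begin{equation}\label{eq:star}
\pr(u*v)=(\pr u)\{v\}+\varepsilon(u)\pr v .
\end{equation}
This product goes back to \cite{GV} for $\uAss^*$, to \cite{OG} for $\uCom^*$, and to \cite{Saf} for commutative Hopf cooperads. We recall why it is associative.

\begin{proposition}\label{prop:star}
The operad $\PL_\calC$ is generated by corollas, with the defining relations $a\{1\}=a$ and
\begin{equation}\label{eq:brace}
a\{u\}\{v\}=a\{u*v\}.
\end{equation}
For each $\PL_\calC$-algebra $A$, the product $*$ is associative with unit $1$, and its commutator restricts to the Lie bracket of $A$.
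\end{proposition}

\begin{proof}
Let $u=(c;(a_i)_{i\in I})$ and $v=(c';(b_j)_{j\in J})$. To compute $u*v$, one applies the maps $\Delta_n$ to $u\otimes v$, and then applies \eqref{eq:star} to each tensor factor. A factor survives only if it contains exactly one $a_i$, or else no $a_i$ and exactly one $b_j$. Hence
\[
u*v=\sum_{f\colon J\to I\sqcup\{r\}}\pm\Bigl(\widetilde c\,c'_r;\ \bigl(a_i\{(c'_i;(b_j)_{f(j)=i})\}\bigr)_{i\in I},\ (b_j)_{f(j)=r}\Bigr),
\]
where $c'$ is decomposed along the corolla with root $r$ and other vertices $I$, with leaves attached according to $f$. So \eqref{eq:brace} is the rule for inserting one corolla in the root of another. By induction on arity, this relation rewrites every composite of corollas in terms of composites with no insertions at roots. These are precisely the decorated trees, which proves the first statement.

By \eqref{eq:star} and \eqref{eq:brace}, both $(u*v)*w$ and $u*(v*w)$ have the projection
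\[
(\pr u)\{v*w\}+\varepsilon(u)(\pr v)\{w\}+\varepsilon(u)\varepsilon(v)\pr w ,
\]
so the two morphisms of coalgebras coincide. The unit axiom is checked in the same way. Finally, a commutator of primitive elements is primitive, and so is equal to its projection.
\end{proof}

We now recall the twisting procedure \cite{DW,DK}. Let $\Tw^\oplus(\PL_\calC)$ be the free $\PL_\calC$-algebra on the species $\XX\oplus\kk\alpha$, where $\alpha$ has arity $0$ and degree $-1$. It is spanned by decorated trees with labelled \emph{white} vertices and unlabelled \emph{black} vertices, the latter being the copies of $\alpha$. Let $d$ be the differential of this algebra which extends that of $\calC$ and satisfies
\[
d\alpha=-\alpha\{\alpha\},\qquad dx=-[\alpha,x]\quad\text{for }x\in\XX .
\]
With the differential $\partial=d+[\alpha,-]$, this species is a differential graded operad. The operad $\Tw(\PL_\calC)$ is its completion with respect to the number of black vertices. Note that $\partial x=0$ and $\partial\alpha=\alpha\{\alpha\}$.

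\begin{definition}
The \emph{$\calC$-enriched brace operad} $\Br_\calC\subset\Tw^\oplus(\PL_\calC)$ is spanned by the trees in which every black vertex is decorated by an element of $\barC$.
\end{definition}

For reduced $\calC$, this is the usual requirement that black vertices have at least two incoming edges. Since $\barC(1)$ is an ideal of $\calC(1)$, the species $\Br_\calC$ is closed under insertions. We shall see in a moment that it is closed under $\partial$.

Put $A=\Tw^\oplus(\PL_\calC)$. The differential $d$ extends to $\calC(A)$, where it is compatible with both the product and the coalgebra structure. The element $\alpha$ is primitive, and $d\alpha+\alpha*\alpha=0$. Therefore $D=d+[\alpha,-]$, where the commutator is that of the product $*$, squares to zero and is both a derivation and a coderivation of $\calC(A)$. It restricts to $\partial$ on $A$.

\begin{proposition}\label{prop:diff}
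For $x\in\XX$, $v\in\calC(A)$ and $u\in\barC(A)$, we have
\begin{align}
\pr Dv&=\partial\pr v+\alpha\{\rho v\},\label{eq:D}\\
\partial(x\{v\})&=x\{Dv\}-\alpha\{\rho(x*v)\},\label{eq:white}\\
\partial(\alpha\{v\})&=\alpha\{\alpha\{v\}\}-\alpha\{Dv\},\label{eq:black}\\
\partial(\alpha\{u\})&=-\alpha\{\rho Du\}.\label{eq:cobar}
\end{align}
In particular, $\Br_\calC$ is closed under $\partial$.
\end{proposition}

\begin{proof}
Equation \eqref{eq:D} is clear on $\kk\oplus A$. For $u\in\barC(A)$, we have $\pr du=0$, $\pr(u*\alpha)=0$ and $\pr(\alpha*u)=\alpha\{u\}$, which proves it in general. For $a\in A$, we project the identity $D(a*v)=\partial a*v+(-1)^{|a|}a*Dv$ to $A$ and obtain
\[
\partial(a\{v\})=(\partial a)\{v\}+(-1)^{|a|}a\{Dv\}-\alpha\{\rho(a*v)\}.
\]
For $a=x$ this is \eqref{eq:white}. For $a=\alpha$ it is \eqref{eq:black}, because $(\partial\alpha)\{v\}=\alpha\{\alpha*v\}$ and $\alpha*v=\alpha\{v\}+\rho(\alpha*v)$. Equation \eqref{eq:cobar} follows, since $Du=\alpha\{u\}+\rho Du$. Every tree of $\Br_\calC$ is of the form $x\{v\}$ or $\alpha\{u\}$, where $v$ and $u$ are made of smaller trees of $\Br_\calC$. The last statement thus follows by induction from \eqref{eq:D}, \eqref{eq:white} and \eqref{eq:cobar}.
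\end{proof}

From now on, let $A$ be either $\Br_\calC$ or $\Tw^\oplus(\PL_\calC)$. Equation \eqref{eq:cobar} says that the corollas with a black root define a map of operads $\calO\to\Br_\calC$, and \eqref{eq:D} says that $(\calC(A),D)$ is the bar construction $BA$ of the $\calO$-algebra $A$. So $BA$ is a monoid in $\calC$-coalgebras.

We make $T(\XX)$ a monoid in $\calC$-coalgebras by declaring $\XX$ primitive. Explicitly, $\Delta_n$ is $1_n$ tensored with the iterated unshuffle coproduct. Since elements of $\XX$ are primitive cycles of $BA$, there is a morphism of monoids in $\calC$-coalgebras $T(\XX)\to BA$. The following is the key statement of the paper.

\begin{proposition}\label{prop:key}
For $A=\Br_\calC$ and for $A=\Tw^\oplus(\PL_\calC)$, the map $T(\XX)\to BA$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Write $H=BA$, and consider the chain map
\[
\mu\colon\XX\otimes H\to\overline H,\qquad x\otimes v\mapsto x*v=x\{v\}+\rho(x*v).
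\]
It is enough to show that $\mu$ is a quasi-isomorphism. Indeed, the corresponding map for $T(\XX)$ is an isomorphism, and the arity $n$ part of $\XX\otimes H$ only involves $H(n-1)$, so the result then follows by induction on arity.

Let $A'=\alpha\{\barC(A)\}$ be the span of the trees whose root is black and decorated by $\barC$. By \eqref{eq:cobar} and \eqref{eq:D}, both $A'$ and $K=A'\oplus\barC(A)$ are subcomplexes of $\overline H$. The component $\barC(A)\to A'$ of the differential is the bijection $u\mapsto\alpha\{u\}$, so $K$ is acyclic. If $A=\Br_\calC$, then $\overline H/K$ is the span of the trees with a white root. Hence $\mu$ induces an isomorphism $\XX\otimes H\cong\overline H/K$, and we are done.

If $A=\Tw^\oplus(\PL_\calC)$, we must also dispose of strings of black vertices, as is usual for graph complexes. Put $\sigma(a)=\alpha\{a\}$ for $a\in A$, and $N=\kk\alpha\oplus\sigma A$. By \eqref{eq:black}, we have $\partial\sigma+\sigma\partial=\sigma^2$ and $\partial\alpha=\sigma\alpha$. So $N$ is a subcomplex, and $\mu$ induces an isomorphism $\XX\otimes H\cong\overline H/(K\oplus N)$. Let $A''$ be the sum of $A'$ and the span of the trees with a white root; it is a subcomplex by \eqref{eq:white} and \eqref{eq:cobar}. Since $A=A''\oplus\kk\alpha\oplus\sigma A$ and $\sigma$ is injective,
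\[
N=\bigoplus_{j\ge0}\bigl(\sigma^{2j+1}A''\oplus\sigma^{2j+2}A''\bigr)\oplus\bigoplus_{j\ge0}\bigl(\kk\sigma^{2j}\alpha\oplus\kk\sigma^{2j+1}\alpha\bigr).
\]
We have $\partial\sigma^{2j}=\sigma^{2j}\partial$ and $\partial\sigma^{2j+1}=\sigma^{2j+2}-\sigma^{2j+1}\partial$. Thus each summand in brackets is the cone of an isomorphism, and $N$ is acyclic.
\end{proof}

Let us regard the symmetric coalgebra $\uCom^*$ on $\XX$ as a $\calC$-coalgebra through the units $1_n$, and put
\[
\calM_\calC=\Omega(\uCom^*).
\]
Explicitly, $\calM_\calC=\calO\circ\Com^*$. If $e_I$ is the basis element of $\Com^*(I)$, its differential is, up to a global sign, the sum of the elements $(s^{-1}1_m;e_{I_1},\ldots,e_{I_m})$ over all partitions of $I$ into $m\ge2$ blocks. We denote by $\widehat\calM_\calC$ the completion with respect to the number of generators of $\calO$.

\begin{theorem}\label{th:homology}
For every connected Hopf cooperad $\calC$, the map $\Omega T(\XX)\to\Br_\calC$ adjoint to $T(\XX)\to B\Br_\calC$ is a quasi-isomorphism. It gives rise to quasi-isomorphisms of right $\Lie$-modules
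\[
\calM_\calC\circ\Lie\longrightarrow\Br_\calC,\qquad\widehat\calM_\calC\circ\Lie\longrightarrow\Tw(\PL_\calC).
\]
If $\calC$ is reduced, the inclusion $\Br_\calC\to\Tw(\PL_\calC)$ is a quasi-isomorphism.
\end{theorem}

\begin{proof}
Let $A$ be as in Proposition \ref{prop:key}, and consider the composite $\varphi\colon\Omega T(\XX)\to\Omega BA\to A$. We grade these three complexes by \emph{weight}, the total number of black vertices and generators of $\calO$.

Suppose first that $\calC$ has zero differential. Then all differentials raise the weight by one, and all filtrations in this paragraph are finite in each arity and weight. Filtering by the number of generators of $\calO$, we deduce from Proposition \ref{prop:key} that $\Omega T(\XX)\to\Omega BA$ is a quasi-isomorphism. Next, filter $\Omega BA=\calO\circ\calC_+\circ A$ by the weight of the factors from $A$. The associated graded complex is $\Omega(\calC(\XX))\circ A$, with zero differential on $A$. The complex $\Omega(\calC(\XX))=\calO\circ\calC_+$ is spanned by $\barC$-decorated operadic trees in which some top vertices (vertices all of whose inputs are leaves) are marked. The part of the differential that does not increase the number of vertices removes one mark, and it is acyclic for each tree that has a vertex. So $\XX\to\Omega(\calC(\XX))$ is a quasi-isomorphism, and hence so is the inclusion $A\to\Omega BA$. This inclusion is a section of $\Omega BA\to A$, and we conclude that $\varphi$ is a quasi-isomorphism.

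In general, the differential of the cone of $\varphi$ is $d_\calC+\delta$, where $d_\calC$ is induced by the differential of $\calC$ and $\delta$ raises the weight by one. Applying the above to $\calC$ with its differential forgotten, we see that $\delta$ is acyclic. The component of top weight of a cycle is a $\delta$-cycle, so it can be removed by subtracting a boundary. As weights are non-negative, the cone is acyclic. For the completed cone, we use the complete filtration by weight. The homology of $d_\calC$ is the cone for the Hopf cooperad $H(\calC)$, on which $\delta$ is acyclic. So the completion of $\varphi$ is a quasi-isomorphism as well.

By the Poincar\'e--Birkhoff--Witt theorem, $T(\XX)\cong\uCom^*\circ\Lie$ as cocommutative coalgebras in right $\Lie$-modules. Hence $\Omega T(\XX)\cong\calM_\calC\circ\Lie$. The map $\varphi$ respects the right action of $\Lie$ by the last statement of Proposition \ref{prop:star}. Finally, if $\calC$ is reduced, the weights in $\calM_\calC(n)$ are less than $n$, so $\widehat\calM_\calC=\calM_\calC$.
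\end{proof}

\begin{example}
For $\calC=\uCom^*$, we have $\calM_\calC=\Omega(\calC(\XX))\simeq\XX$, and we recover the theorem $H(\Tw(\PL))\cong\Lie$ of \cite{DK,Wil}. For $\calC=\uAss^*$, the complex $\calM_\calC$ is the classical cobar construction of the symmetric coalgebra. Its homology in arity $n$ is the sign representation in degree $1-n$, and we recover the underlying species of the suspended Gerstenhaber operad.
\end{example}

\section{The enriched brace operad and its algebras}

In this section, $\calC$ is conilpotent, and $\Coalg_\calC$ is the category of $\calC$-coalgebras in complexes. Its colimits are computed on the complexes $\overline Y$. We use the following result \cite[Secs.~2, 6, 7]{LG}; see also \cite{DCH,Val}. The category $\Coalg_\calC$ is locally presentable. It has a model structure in which the cofibrations are the injections, the weak equivalences are the maps that $\Omega$ sends to quasi-isomorphisms, and every bar construction is fibrant. The adjunction between $\Omega$ and $B$ is a Quillen equivalence with the category of $\calO$-algebras.

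We first show that the admissibility hypothesis of \cite[Def.~1.16]{Saf} always holds. The method is the standard one of filtered quasi-isomorphisms, cf.\ \cite{Val}.

\begin{proposition}\label{prop:adm}
The tensor product of $\Coalg_\calC$ preserves weak equivalences in each variable.
\end{proposition}

\begin{proof}
Call an exhaustive filtration $\kk=F_0Y\subset F_1Y\subset\cdots$ by subcomplexes \emph{good} if
\[
\Delta_n(y)-\Delta_n^{\mathrm{prim}}(y)\in\calC(n)\otimes(F_{p-1}Y)^{\otimes n}\qquad\text{for all }n\text{ and all }y\in\overline{F_pY}.
\]
Equivalently, the reduced structure map $\overline Y\to\barC(\overline Y)$ sends $\overline{F_pY}$ to $\barC(\overline{F_{p-1}Y})$. Call a morphism \emph{good} if it preserves some good filtrations and induces a quasi-isomorphism on the associated graded complexes.

A good morphism is a weak equivalence. Indeed, filter $\Omega F_pY$ by the number of generators outside $F_{p-1}Y$. The associated graded algebra is the coproduct of $\Omega F_{p-1}Y$ and the free algebra $\calO(\gr_pY)$. Coproducts of cofibrant algebras preserve quasi-isomorphisms, so we may conclude by induction on $p$ and passage to the union.

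The tensor product of two good filtrations is good. To see this, take $y\in\overline{F_pY}$ and $z\in\overline{F_qZ}$ with $p,q\ge1$, and multiply the expressions for $\Delta_n(y)$ and $\Delta_n(z)$. Apart from $\Delta_n^{\mathrm{prim}}(y\otimes z)$, all terms have all their tensor factors in filtration at most $p+q-1$. It follows that tensoring with a coalgebra that has a good filtration preserves good morphisms.

Let $R$ be the coradical filtration of $\calC_+$. It is an exhaustive filtration of differential graded cooperads with $R_0=\XX$. For a quasi-isomorphism of $\calO$-algebras $A\to A'$, the morphism $BA\to BA'$ is good: take $F_{p+1}BA=\kk\oplus R_p(A)$, and note that the bar differential vanishes on the associated graded complex.

Now let $Y$ be any coalgebra, and let $G_p\subset\overline Y$ be the preimage of $R_p(\overline Y)$ under the structure map $\overline Y\to\calC_+(\overline Y)$. That map is an injective morphism of coalgebras, so $(\overline Y,G)$ is a filtered coalgebra over $(\calC_+,R)$. Since $\barC\cap R_0=0$, the filtration $F_{p+1}Y=\kk\oplus G_p$ is good. For the same reason, the total filtration induced by $R$ and $G$ on $\overline{B\Omega Y}=\calC_+\circ\calO\circ\overline Y$ gives a good filtration of $B\Omega Y$. We claim that the unit $Y\to B\Omega Y$ is good for these filtrations. Filter each graded piece further by the total $G$-degree of the factors from $\gr\overline Y$. This filtration is finite, and the map associated to the unit is obtained by evaluating on $\gr\overline Y$ the inclusion of $\XX$ in the twisted composite of $\gr\calC_+$ with its cobar construction. That inclusion is a quasi-isomorphism \cite[Sec.~6.5]{LV}, which proves the claim.

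For a weak equivalence $Y\to Y'$, the three morphisms $Y\to B\Omega Y\to B\Omega Y'\leftarrow Y'$ are therefore good. They remain weak equivalences after tensoring with any coalgebra, on either side, and the two-out-of-three property completes the proof.
\end{proof}

For a differential graded operad $\calR$, let $\Alg_\calR$ be the $\infty$-category obtained from $\calR$-algebras by inverting quasi-isomorphisms. We identify $\Alg_\calO$ with the localisation of $\Coalg_\calC$. By Proposition \ref{prop:adm} and \cite[Prop.~4.1.7.4]{HA}, it is a monoidal $\infty$-category, and the localisation functor is monoidal.

All the structure maps of $B\Br_\calC$ are morphisms of right $\Br_\calC$-modules. Hence for each $\Br_\calC$-algebra $A$, the coalgebra $BA=(B\Br_\calC)\circ_{\Br_\calC}A$ is a monoid in $\Coalg_\calC$, with the product \eqref{eq:star}. The functor $B$ sends quasi-isomorphisms to weak equivalences, and so induces Safronov's functor $\add$. We can now prove the first main result.

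\begin{theorem}\label{th:add}
For every connected conilpotent Hopf cooperad $\calC$, the functor
\[
\add\colon\Alg_{\Br_\calC}\longrightarrow\Alg(\Alg_\calO)
\]
is an equivalence of $\infty$-categories.
\end{theorem}

\begin{proof}
As in \cite{Saf}, we use the following form of the Barr--Beck theorem \cite[Cor.~4.7.3.16]{HA}. The functor $\add$ commutes with the forgetful functors to the derived $\infty$-category of $\kk$. It is an equivalence provided that both forgetful functors are conservative, preserve geometric realisations and have left adjoints, and that $\add$ preserves free objects. The first three properties are known for algebras over a differential graded operad, see \cite[Sec.~1.3]{Saf}. Conservativity is clear for $\Alg(\Alg_\calO)$ as well.

\textsl{Step 1: geometric realisations.} For a coalgebra $Y$, the functor
\begin{equation}\label{eq:Quillen}
-\otimes Y\colon\Coalg_\calC\longrightarrow(\Coalg_\calC)_{Y/}
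\end{equation}
preserves colimits and injections, since $\overline{Z\otimes Y}=\overline Y\oplus(\overline Z\otimes Y)$. It preserves weak equivalences by Proposition \ref{prop:adm}. So it is a left Quillen functor (compare \cite{Farr2}). Since $Y$ is cofibrant, its target presents $(\Alg_\calO)_{Y/}$. The forgetful functor from an undercategory preserves colimits indexed by weakly contractible categories. Therefore the endofunctor $-\otimes Y$ of $\Alg_\calO$ preserves such colimits, and so does $Y\otimes-$. In particular, geometric realisations in $\Alg(\Alg_\calO)$ exist and are computed in $\Alg_\calO$ \cite[Prop.~3.2.3.1]{HA}.

\textsl{Step 2: free objects.} Let $V$ be a complex, and let $Y=\kk\oplus V$ with $V$ primitive. Then $\Omega Y=\calO(V)$, so $Y$ represents the free object of $\Alg_\calO$ on $V$. The monoidal unit of $\Alg_\calO$ is initial, so every object is an $E_0$-algebra in a unique way. Let $\mathbf J$ be the category of finite linearly ordered sets and increasing injections. By the description of free algebras for the map $E_0\to E_1$ \cite[Def.~3.1.3.1, Props.~3.1.3.2 and 3.1.1.16]{HA}, a map from $Y$ to an associative algebra $M$ exhibits $M$ as free on $Y$ provided that the following holds: the products $Y^{\otimes S}\to M$, $S\in\mathbf J$, form a colimit cone, and remain so after tensoring with arbitrary objects. This is the James construction. The second condition follows from the first by Step~1, since $\mathbf J$ has an initial object.

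Take $M=T(V)$. We have $Y^{\otimes S}=\bigoplus_{S'\subset S}V^{\otimes S'}$, so the colimit of our diagram in $\Coalg_\calC$ is $T(V)$. The category $\mathbf J$ is equivalent to a direct category, and the latching map at $S$ is the inclusion of the summands with $S'\ne S$ (for $S=\varnothing$, it is the identity of $\kk$). The diagram is thus projectively cofibrant, and its colimit is a homotopy colimit. Hence $T(V)$ is the free object of $\Alg(\Alg_\calO)$ on $V$.

\textsl{Step 3: comparison.} The canonical map from the free object on $V$ to $\add(\Br_\calC(V))$ is represented by the morphism of monoids $T(V)\to B(\Br_\calC(V))$ extending the inclusion of $V$. Its adjoint $\Omega T(V)\to\Br_\calC(V)$ is the map of Theorem \ref{th:homology} evaluated on $V$, and so is a quasi-isomorphism. Thus the canonical map is an equivalence.
\end{proof}

\section{The enriched brace operad and its Koszul dual}

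Let $\calP$ be an operad in simplicial sets which is \emph{reduced}, meaning that $\calP(0)$ and $\calP(1)$ are points. Its derived Boardman--Vogt product with $E_1$ is the $\infty$-operad $\calQ=E_1\otimes\calP$ whose algebras in a symmetric monoidal $\infty$-category are the associative algebras in $\calP$-algebras \cite[Secs.~2.2.5, 3.2.4]{HA}. It has one colour, and $\calQ(0)$ is contractible. We write $N_*$ for normalised chains with coefficients in $\kk$, and $F_\calP$, $F_\calQ$ for the free algebra functors in the derived $\infty$-category of species.

For an augmented associative algebra $M$ in a monoidal $\infty$-category with geometric realisations, we write $\BarA(M)$ for its bar construction, which is a coaugmented associative coalgebra \cite[Sec.~5.2.2]{HA}; the dual construction is $\Cobar$. In particular, the bar construction of an augmented $\calQ$-algebra is a $\calP$-algebra. The first stage of the bar construction gives a map $sV\to\BarA F_\calQ(V)$, and hence a map of $\calP$-algebras
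\[
\theta_V\colon F_\calP(sV)\longrightarrow\BarA F_\calQ(V).
\]
For the little disks operads, the following statement goes back to Segal \cite{Segal}.

\begin{proposition}\label{prop:susp}
The map $\theta_V$ is an equivalence for every species $V$.
\end{proposition}

\begin{proof}
The functor $-\circ V$ is symmetric monoidal and preserves colimits, so $\theta_V=\theta_\XX\circ V$. By Schur--Weyl duality, it is thus enough to consider finite-dimensional vector spaces $V$. Such a $V$ is the complex of reduced chains of a finite pointed set $S$.

The $\infty$-category of $\calP$-algebras in spaces is pointed, and its tensor product is the cartesian product. Its monoids are the $\calQ$-algebras, and the functor $\BarA$ from $\calQ$-algebras to $\calP$-algebras is left adjoint to the loop functor. The loop functor commutes with the forgetful functors to pointed spaces. Passing to left adjoints, we see that the bar construction of the free $\calQ$-algebra on the pointed space $S$ is the free $\calP$-algebra on the pointed space $\Sigma S$, which maps to it through the first stage of the bar construction. The functor of chains is symmetric monoidal and preserves colimits, so it commutes with bar constructions and with free algebras. It sends the equivalence just obtained to $\theta_V$.
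\end{proof}

Let $\calA_q$ be the algebra of polynomial differential forms on the $q$-simplex. For a commutative Hopf cooperad $\calC$, the simplicial sets of algebra maps $\calC(n)\to\calA_\bullet$ form an operad.

\begin{definition}
A \emph{model} of $\calP$ is a reduced commutative Hopf cooperad $\calC$ with a map of operads $\calP\to\Hom_{\mathrm{alg}}(\calC,\calA_\bullet)$ such that each adjoint map from $\calC(n)$ to the polynomial forms on $\calP(n)$ is a quasi-isomorphism.
\end{definition}

This is the notion used in the rational homotopy theory of operads. If the spaces $\calP(n)$ are connected and have rational homology of finite type, then a cofibrant replacement of $\calP$ has a model \cite[Part~II, Chs.~10, 12]{FresseBook}. The cooperad $\uAss^*$ is a model of the discrete associative operad.

For an operad $\calR$ with $\calR(0)=0$ and $\calR(1)=\kk$, let $\mathbf B\calR$ be its operadic bar construction. The \emph{Koszul dual} of $\calR$ is the operad with components $\calR^!(n)=\Hom(s\mathbf B\calR(n),(s\kk)^{\otimes n})$; the suspensions are chosen so that $\Lie^!\simeq\Com$. Here is the second main result.

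\begin{theorem}\label{th:BV}
Let $\calP$ be a reduced operad in simplicial sets whose components have rational homology of finite type, and let $\calC$ be a model of $\calP$. There is a zigzag of quasi-isomorphisms of differential graded operads
\[
\Br_\calC^!\simeq N_*(E_1\otimes\calP)_+ .
\]
\end{theorem}

\begin{proof}
Put $\calR=\Br_\calC$ and $H=B\calR$. Cofibrant right $\calR$-modules form a symmetric monoidal simplicial category, in which a $q$-simplex of $\Map(Y,Y')$ is a morphism of modules $Y\to Y'\otimes\calA_q$. Its coherent nerve $\mathbf V$ is the derived $\infty$-category of right $\calR$-modules.

\textsl{Step 1: the Koszul dual as a coendomorphism operad.} We use a description of $\calR^!$ due to Lurie, see \cite[Sec.~7]{Malin}. The suspended twisted composite $E=s(\mathbf B\calR\circ\calR)$ is a cofibrant resolution of the trivial right module $s\XX$. Let $\coEnd(E)$ be the differential graded operad with components $\Hom_\calR(E,E^{\otimes n})$, $n\ge1$. Since $E$ is cofibrant, the map
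\begin{equation}\label{eq:coend}
\Hom_\calR(E,E^{\otimes n})\longrightarrow\Hom_\calR(E,(s\XX)^{\otimes n})=\calR^!(n)
\end{equation}
is a quasi-isomorphism. The left coaction of $\mathbf B\calR$ on $\mathbf B\calR\circ\calR$ gives a map of operads $\calR^!\to\coEnd(E)$. It is a section of \eqref{eq:coend}, and hence a quasi-isomorphism.

\textsl{Step 2: the comparison map.} The right module $H=\calC\circ\calR$ is cofibrant, as one sees by filtering its generators by arity. A $q$-simplex of $\calP(n)$ gives an algebra map $\calC(n)\to\calA_q$. For a $\calC$-coalgebra $Y$ in cofibrant right modules, this map turns $\Delta_n$ into a $q$-simplex of $\Map(Y,Y^{\otimes n})$. The construction is strictly compatible with operadic compositions, and, since we use algebra maps, with tensor products of coalgebras. It thus defines a monoidal functor to $\calP$-coalgebras in $\mathbf V$, and makes $H$ an augmented associative algebra in $\calP$-coalgebras.

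Colimits of $\calP$-coalgebras are computed in $\mathbf V$. So $\BarA(H)$ is a coaugmented associative coalgebra in $\calP$-coalgebras, that is, a coaugmented $\calQ$-coalgebra. The cofibre of its coaugmentation is a $\calQ_+$-coalgebra. By Proposition \ref{prop:key}, the homology of $\BarA(H)$ is that of $\BarA T(\XX)$, namely $\kk\oplus s\XX$. A right module with homology concentrated in arity one is equivalent to its arity one part, so the cofibre is equivalent to $E$.

We have made $E$ a $\calQ_+$-coalgebra in $\mathbf V$. Let us represent $\calQ_+$ by a cofibrant simplicial operad. By the equivalence between simplicial operads and $\infty$-operads \cite{HHM}, the coalgebra structure is represented by a map of simplicial operads with components $\calQ(n)\to\Map(E,E^{\otimes n})$. Integration of forms over simplices gives maps $N_*\Map(E,E^{\otimes n})\to\Hom_\calR(E,E^{\otimes n})$. They are chain maps by Stokes' theorem. They respect compositions by Fubini's theorem, applied to the shuffle triangulation of a product of simplices. We obtain a map of differential graded operads
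\[
\Phi\colon N_*\calQ_+\longrightarrow\coEnd(E),
\]
and it remains to show that $\Phi$ is a quasi-isomorphism.

\textsl{Step 3: reduction to species.} The functor $\pi=-\circ_\calR\XX$ from cofibrant right modules to species is simplicial and symmetric monoidal, and it preserves homotopy colimits. It sends $H$ to the cofree coalgebra $\calC=\calC(\XX)$, equipped with an associative product. It sends $E$ to $s\mathbf B\calR$, which is thereby identified, as a $\calQ_+$-coalgebra, with the part of positive arity of $\BarA(\calC)$. Let $Z=\BarA(\calC)^*$ be the aritywise dual $\calQ$-algebra. Its arity one part is $s^{-1}\XX$.

The map \eqref{eq:coend} is obtained by applying $\pi$ and then projecting $(\pi E)^{\otimes n}$ to $(s\XX)^{\otimes n}$. Therefore its composite with $\Phi$ is adjoint to the structure map $N_*\calQ(n)\otimes Z(1)^{\otimes n}\to Z(n)$. So $\Phi$ is a quasi-isomorphism if and only if the map of $\calQ$-algebras
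\[
\psi\colon F_\calQ(s^{-1}\XX)\longrightarrow Z
\]
is an equivalence.

\textsl{Step 4: the algebra $Z$ is free.} Consider associative algebras and coalgebras in species whose arity zero part is $\kk$. For these, $\BarA$ and $\Cobar$ are computed in each arity by finite colimits and limits, and they are mutually inverse equivalences, by the classical bar-cobar duality for connected weight graded algebras. The same holds for associative algebras and coalgebras in $\calP$-algebras, because the forgetful functor from $\calP$-algebras is monoidal, conservative, and preserves limits and geometric realisations.

In each arity, the homology of $\calC$ and of $\BarA(\calC)$ is of finite type and bounded above, so linear duality commutes with all the tensor products involved. Thus $\calC^*$ is an associative coalgebra in $\calP$-algebras, $Z\simeq\Cobar(\calC^*)$, and $\BarA(Z)\simeq\calC^*$ as $\calP$-algebras. The structure map $N_*\calP(n)\to\calC(n)^*$ of the $\calP$-algebra $\calC^*$ is given by integrating forms. It is a quasi-isomorphism because $\calC$ is a model of $\calP$. In other words, $\calC^*\simeq F_\calP(\XX)$. Now consider the composite
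\[
F_\calP(\XX)\xrightarrow{\ \theta\ }\BarA F_\calQ(s^{-1}\XX)\xrightarrow{\ \BarA(\psi)\ }\BarA(Z)\simeq F_\calP(\XX).
\]
It is a map of $\calP$-algebras which is invertible on the generating species $\XX$, and so it is an equivalence. By Proposition \ref{prop:susp}, $\BarA(\psi)$ is an equivalence, and therefore so is $\psi$.
\end{proof}

By Theorem \ref{th:homology}, the homology of each $\Br_\calC(n)$ is here of finite type and bounded above. Koszul duality is an involution on such operads, so Theorem \ref{th:BV} determines $\Br_\calC$ up to quasi-isomorphism. Up to operadic suspension, $\calO$ is the Koszul dual of $N_*\calP_+$. Theorems \ref{th:add} and \ref{th:BV} together thus give a Koszul dual form of additivity: algebras over the Koszul dual of $E_1\otimes\calP$ are associative algebras in algebras over the Koszul dual of $\calP$.

\section{Applications and further directions}

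\subsection{Lie elements and enveloping algebras}

We begin with the question of Dotsenko and Foissy. Theorem \ref{th:homology} computes $H_0(\Tw(\PL_\calC))$ from $\widehat\calM_\calC$ for any $\calC$. For ungraded cooperads and for cohomology cooperads, the answer is very simple.

\begin{corollary}
Let $\calC$ be a connected Hopf cooperad concentrated in non-positive homological degrees. Then $H_0(\Tw(\PL_\calC))\cong\Lie$ if $\calC(2)\ne0$, and $H_0(\Tw(\PL_\calC))\cong\Ass$ if $\calC(2)=0$.
\end{corollary}

\begin{proof}
The generators of $\calO$ have negative degrees. So $\widehat\calM_\calC$ lives in non-positive degrees, and its part of degree zero is $\Com^*$. If $\calC(2)\ne0$, then $1_2\ne0$, and the differential of $e_I$ is non-zero for $|I|\ge2$. Hence $H_0(\widehat\calM_\calC)=\XX$, and the map $\Lie\to H_0(\Tw(\PL_\calC))$ is an isomorphism.

If $\calC(2)=0$, then $\calC(n)=0$ for all $n\ge2$, since $c\mapsto\widetilde c$ is a map of unital algebras. In this case $H_0(\widehat\calM_\calC)=\Com^*$. The homology of degree zero then has a basis consisting of the trees $\pr(x_1*\cdots*x_n)=x_1\{x_2\{\cdots\{x_n\}\cdots\}\}$ and their permutations, and these form the associative operad.
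\end{proof}

Theorem \ref{th:homology} is also a twisted counterpart of the right module freeness theorem of \cite{DF}, and it implies a statement of Poincar\'e--Birkhoff--Witt type. The derived enveloping $\Br_\calC$-algebra of a differential graded Lie algebra $L$ is $\Br_\calC\circ^{\mathbb L}_{\Lie}L$, so it is functorially quasi-isomorphic to $\calM_\calC(L)$.

\subsection{The Deligne conjecture for a Hopf cooperad}

Let $\calC$ be conilpotent, let $A$ be an $\calO$-algebra, and put $Y=BA$. Let $\mathfrak g=\Hom(\calC(A),A)$, with the differential $d$ induced by those of $\calC$ and $A$. We define a morphism of graded coalgebras $\calC(\mathfrak g)\otimes Y\to Y$, written $u\otimes y\mapsto u\cdot y$, and braces on $\mathfrak g$, by
\[
\pr(u\cdot y)=\varepsilon(u)\pr y+(\pr u)(y),\qquad f\{u\}(y)=f(u\cdot y).
\]
Let $*$ be given by \eqref{eq:star}. Both $(u*v)\cdot y$ and $u\cdot(v\cdot y)$ have the projection
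\[
\varepsilon(u)\varepsilon(v)\pr y+\varepsilon(u)(\pr v)(y)+(\pr u)(v\cdot y),
\]
so they are equal. Hence \eqref{eq:brace} holds, and $\mathfrak g$ is a $\PL_\calC$-algebra. This is the action of \cite{CW}.

The $\calO$-algebra structure of $A$ is a Maurer--Cartan element $\alpha\in\mathfrak g$, and the differential of $Y$ is $y\mapsto dy+\alpha\cdot y$. Evaluating black vertices at $\alpha$, we make the \emph{deformation complex} $\Def(A)=(\mathfrak g,d+[\alpha,-])$ a $\Br_\calC$-algebra. By the calculation that gave \eqref{eq:D}, the differential of $B\Def(A)$ is $d+[\alpha,-]$. Consequently, $Y$ is a left module over the monoid $B\Def(A)$ in $\Coalg_\calC$.

Recall that the \emph{centre} of an object of a monoidal $\infty$-category is the final object among associative algebras acting on it \cite[Def.~5.3.1.6]{HA}. For binary Koszul operads with an admissible Hopf structure on the dual cooperad, Farr \cite{Farr2} proved that centres exist. Under connectivity assumptions, she identified their underlying Lie algebras, and the full structure in the Poisson case. Our argument follows Tamarkin's idea \cite{Tam} of describing the deformation complex by a universal property in coalgebras.

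\begin{theorem}\label{th:centre}
For every connected conilpotent Hopf cooperad $\calC$ and every $\calO$-algebra $A$, the equivalence of Theorem \ref{th:add} sends the $\Br_\calC$-algebra $\Def(A)$ to the centre of $A$ in $\Alg_\calO$. In other words, $\Def(A)$ is final among the $\Br_\calC$-algebras acting on $A$.
\end{theorem}

\begin{proof}
Let $Z$ be a coalgebra. Morphisms of graded coalgebras $\phi\colon Z\otimes Y\to Y$ with $\phi(1\otimes y)=y$ correspond to linear maps $\overline Z\otimes Y\to A$. These are the same as linear maps $\overline Z\to\mathfrak g$, and so as morphisms of graded coalgebras $\chi\colon Z\to\calC(\mathfrak g)$. The correspondence is $\phi(z\otimes y)=\chi(z)\cdot y$.

If $\chi\colon Z\to B\Def(A)$ is a chain map, then so is $\phi$. Conversely, suppose that $\phi$ is a chain map, and let $\delta$ be the commutator of $\chi$ with the differentials. Then $\delta(z)\cdot y=0$ for all $z$ and $y$. Projecting to $A$, we find $\pr\delta=0$. As $\delta$ is a coderivation along $\chi$, it vanishes.

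Thus $B\Def(A)$ is the value at $\id_Y$ of the right adjoint of the left Quillen functor \eqref{eq:Quillen}, and the action map is the counit of the adjunction. Since $Y$ is fibrant, the same is true for the induced adjunction of $\infty$-categories. This says that the action map exhibits $B\Def(A)$ as a centraliser of $\id_Y$. By \cite[Prop.~5.3.1.8]{HA}, an associative algebra whose action map has this property is a centre.
\end{proof}

\subsection{Generators of the minimal model}

The product on $\pi(H)=\calC$ that appeared in the proof of Theorem \ref{th:BV} is obtained from $*$ by setting all non-trivial braces to zero. By the formula in the proof of Proposition \ref{prop:star}, it is $c\otimes c'\mapsto\widetilde c\,\widetilde{c'}$. This is the Cauchy monoid $\calC^\bullet$ of \cite{DF}, whose generators were shown there to give generators of $\PL_\calC$. After twisting, all of its homology plays a similar role.

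\begin{corollary}
For a reduced Hopf cooperad $\calC$, the space of generators of arity $n\ge2$ of the minimal model of $\Br_\calC$ is $s^{-2}\Tor^{\calC^\bullet}(\kk,\kk)(n)$. In the situation of Theorem \ref{th:BV}, there are isomorphisms of $S_n$-modules
\[
H^j((E_1\otimes\calP)(n);\kk)\cong\Tor^{\calC^\bullet}_{n-j}(\kk,\kk)(n)\otimes\mathrm{sgn}_n ,
\]
where $\Tor$ is graded by the total degree.
\end{corollary}

\begin{proof}
The reduced bar complex $\bigoplus_{m\ge1}(s\overline H)^{\otimes m}$ of the associative algebra $H=B\Br_\calC$ is a cofibrant right $\Br_\calC$-module. By Proposition \ref{prop:key}, it is a resolution of $s\XX$. Applying $\pi$, we see that $s\mathbf B\Br_\calC$ is quasi-isomorphic to the reduced bar complex of $\calC^\bullet$. The first statement follows, since the generators of the minimal model of an operad $\calR$ are $s^{-1}H(\mathbf B\calR)(n)$, $n\ge2$. The second then follows from Theorem \ref{th:BV}.
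\end{proof}

\subsection{Remaining questions}

Two questions seem natural. First, we do not know whether Theorem \ref{th:add} holds for all curved Hopf cooperads; Safronov \cite{Saf} proved the corresponding statement for unital Poisson algebras. Second, Theorem \ref{th:BV} describes the chains of $E_1\otimes\calP$ as an operad, but says nothing about their diagonal. An explicit commutative Hopf cooperad structure on a suspension of the bar construction of $\calC^\bullet$, compatible with that diagonal, would give a model of $E_1\otimes\calP$ and allow one to iterate the brace construction.

\end{document}
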